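\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gl}{\lambda}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Unimodality and enumeration for independent sets in regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $i_t(G)$ for the number of $t$-element independent sets of a graph $G$. We show that if $G$ is $d$-regular and bipartite with $2n$ vertices, then $i_t(G)$ increases strictly up to $t=n/2-O(n/d)$ and decreases strictly from $t=n/2+O(n/2^d)$. Both error terms have the right order. In between, unimodality can fail: we give regular bipartite counterexamples of every large degree.

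For the hypercube $Q_d$ we find the asymptotics of $\log\big(i_t(Q_d)/\binom{2^{d-1}}{t}\big)$ with no lower bound on $t$, and those of $i_t(Q_d)$ itself down to $t/2^{d-1}=C(\log d)/d$. Finally we prove that for all large $d$ the independent set sequence of $Q_d$ is unimodal, with mode exactly $2^{d-2}-\lfloor d/4\rfloor$. This completes a partial unimodality theorem of Galvin.
\end{abstract}

\section{Introduction and statement of results}

Let $\cI(G)$ be the family of independent sets of a finite simple graph $G$, let $i_t(G)$ count those with $t$ elements, and put $P(G,\gl)=\sum_t i_t(G)\gl^t$. The {\em independent set sequence} $\{i_t(G)\}_{t\geq0}$ is {\em unimodal} if it is non-decreasing up to some index, the {\em mode}, and non-increasing after it. All logarithms below are natural, and $h(x)=-x\log x-(1-x)\log(1-x)$.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} conjectured that trees and forests have unimodal independent set sequences; see \cite{FLNYZ,LVZ} for the recent progress on this. Levit and Mandrescu \cite{LM} extended the conjecture to all bipartite graphs and proved that the last third of the sequence decreases. Bhattacharyya and Kahn \cite{BK} disproved the extended conjecture, using graphs that are very far from regular.

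The regular case was studied by Galvin \cite{Galvin}. He proved that if $G$ is $d$-regular and bipartite with $2n$ vertices, then the sequence increases on $[0,(1-\varepsilon)n/2]$ and decreases on $[(1+\varepsilon)n/2,n]$, provided that one compares only terms at least $C(\varepsilon)\max\{\log n,n/d\}$ apart. Our first result compares consecutive terms, and reduces the excluded interval to the smallest possible order.

\begin{thm}\label{thm-mono}
There is an absolute constant $C$ such that for all $d\geq1$, every $d$-regular bipartite graph $G$ on $2n$ vertices satisfies
\begin{align}
i_t(G)&<i_{t+1}(G) &&\text{for } 0\leq t\leq\Big(\frac12-\frac Cd\Big)n,\label{up}\\
i_t(G)&>i_{t+1}(G) &&\text{for } \Big(\frac12+\frac{1+C/d}{2^{d+2}}\Big)n\leq t\leq n.\label{down}
\end{align}
\end{thm}

In (\ref{down}) even the coefficient of $2^{-d}$ is optimal. Indeed, in a disjoint union of many copies of $K_{d,d}$ the size of a uniform independent set is exponentially concentrated around $n/(2-2^{-d})$. The next theorem shows that the order $1/d$ in (\ref{up}) is optimal too, and that regularity does not rescue the conjecture of Levit and Mandrescu.

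\begin{thm}\label{thm-counter}
For every sufficiently large $d$ there are a connected $d$-regular bipartite graph $G$, on $2n$ vertices say, and integers $t_1<t_2<t_3<n/2-n/(8d)$ such that $i_{t_1}(G)>i_{t_2}(G)<i_{t_3}(G)$.
\end{thm}

\noindent Both theorems are proved in Section \ref{sec-general}.

\medskip

Our other results concern the hypercube $Q_d$, whose vertices are the binary strings of length $d$ and whose edges are the pairs at Hamming distance one. Here $n=2^{d-1}$, and asymptotic statements refer to $d\to\infty$. Define $\tau=\tau(t,d)$ by
$$
e^{-\tau}=(1-t/n)^{d-1}.
$$
Galvin \cite{Galvin} proved that $i_t(Q_d)\sim2\binom nt\exp\{te^{-\tau}\}$ for $t/n\geq 1-1/\sqrt2+O((\log d)/d)$, and that from there down to $t/n=C(\log d)/d^{1/3}$,
\begin{equation}\label{galvin}
i_t(Q_d)=\binom nt\exp\{(1+o(1))te^{-\tau}\}.
\end{equation}
Jenssen, Perkins and Potukuchi \cite{JPP}, using the cluster expansion of Jenssen and Perkins \cite{JP}, found the asymptotics of $i_t(Q_d)$ at every fixed density $t/n$. They noted that their method works down to $C(\log d)/d^{1/3}$, and suggested that the underlying approximation might persist to within logarithmic factors of $1/d$. Jenssen, Malekshahian and Park \cite{JMP} extended the expansion of $P(Q_d,\gl)$ to $\gl\geq C(\log d)^2/d^{1/2}$. Recently Hadas and Peled \cite{HP} proved long-range order for $\gl\geq C(\log d)/d$, together with the coarser estimate $\log P(Q_d,\gl)\leq n\log(1+\gl)+O\big(1+(n/d)(1+\gl)^{-cd}\big)$.

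We show that the cluster expansion converges for $\gl\geq C(\log d)/d$, and so extend the formula of \cite{JPP} to that density. Let $W_j(\gl)$ be the $j$th term of the expansion. It is an explicit finite sum, defined in Section \ref{sec-poly}; for example $W_1(\gl)=n\gl(1+\gl)^{-d}$.

\begin{thm}\label{thm-sharp}
There is a constant $C$ such that the following holds uniformly for $Cn(\log d)/d\leq t\leq n/2$. The equation $n\gl/(1+\gl)+\gl\sum_{j\geq1}W_j'(\gl)=t$ has a solution $\gl=t/(n-t)+O(d^{-15})$, and for this $\gl$,
$$
i_t(Q_d)\sim\frac{2(1+\gl)^n}{\gl^t\sqrt{2\pi t(1-t/n)}}\exp\Big\{\sum_{j\leq Cn/t}W_j(\gl)\Big\}.
$$
\end{thm}

At the precision of (\ref{galvin}) we can remove the lower bound on $t$ altogether. Set
$$
\psi(\tau)=\max_{0\leq x\leq1}\{h(x)-\tau x(1-x)\}.
$$

\begin{thm}\label{thm-all}
Uniformly for $1\leq t\leq n/3$,
$$
i_t(Q_d)=\binom nt\exp\{(1+o(1))\,t\,\psi(\tau)\}.
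$$
\end{thm}

Since $1/3>1-1/\sqrt2$, this and Galvin's asymptotic formula together cover every $t$. We have $\psi(\tau)\sim e^{-\tau}$ as $\tau\to\infty$, so (\ref{galvin}) holds as soon as $td/n\to\infty$. The maximum defining $\psi$ is attained at $x=1/2$ exactly when $\tau\leq2$, so the estimate has a transition at $t\sim2n/d$.

\medskip

Galvin also used his estimates to show that for large $d$ the sequence $i_t(Q_d)$ increases from about $(1-1/\sqrt2)n$ to $n/2-O(d^4)$ and decreases from $n/2+O(d^4)$. This left open an initial segment and a window around the middle. We settle both.

\begin{thm}\label{thm-uni}
For all sufficiently large $d$ the independent set sequence of $Q_d$ is unimodal. More precisely, with $m=2^{d-2}-\lfloor d/4\rfloor$,
$$
i_0(Q_d)<i_1(Q_d)<\dots<i_m(Q_d)>i_{m+1}(Q_d)>\dots>i_{2^{d-1}}(Q_d).
$$
\end{thm}

\noindent The hypercube results are proved in Section \ref{sec-cube}. We do not know whether $Q_d$ has a unimodal sequence for every $d$, nor the least degree for which a regular bipartite counterexample exists.

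\section{Proofs of Theorems \ref{thm-mono} and \ref{thm-counter}}\label{sec-general}

\subsection{Preliminaries}\label{sec-prelim}

Let $G$ be $d$-regular and bipartite, with classes $\cE$ and $\cO$ of size $n$. For $I\in\cI(G)$ let $U=U(I)\supseteq I$ be the set of vertices with no neighbour in $I$. Write $\E_t$ for the average over independent sets of size $t$. Counting extensions by one vertex gives
\begin{equation}\label{free}
(t+1)\,i_{t+1}(G)=(\E_t|U|-t)\,i_t(G),
\end{equation}
so $i_{t+1}(G)-i_t(G)$ has the sign of $\E_t|U|-2t-1$.

For $A\subseteq\cE$ with neighbourhood $N(A)$, write $a=|A|$ and $g=|N(A)|$. For $v\in\cO$ let $\phi_v$ be the indicator of $v\in N(A)$. For $u\in\cE$ let $k_u=|N(u)\setminus N(A)|$, and put $[A]=\{u\in\cE:k_u=0\}$. Then
$$
g=\sum_{u\in\cE}(1-k_u/d)\geq|[A]|\geq a.
$$
Given $\gl>0$ we always write
$$
p=\frac{\gl}{1+\gl},\qquad L=\log(1+\gl),\qquad w(A)=\gl^a(1+\gl)^{-g}.
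$$
Thus $p<L<\gl$ and $P(G,\gl)=(1+\gl)^n\sum_Aw(A)$. Also
\begin{equation}\label{binom}
\binom{n-g}{t-a}=\binom nt w(A)\,\frac{\Pr(\Bin(n-g,p)=t-a)}{\Pr(\Bin(n,p)=t)},
\end{equation}
and when $p=t/n$ the denominator is $\Omega(n^{-1/2})$.

We use Kahn's entropy method \cite{Kahn}. Let $H$ denote Shannon entropy. Gibbs' inequality says that $H(X)+\E\log f(X)\leq\log\sum_xf(x)$ for positive $f$, with equality when the law of $X$ is proportional to $f$. For a random set $A\subseteq\cE$, with any law, put
$$
F(A)=H(A)+\E|A|\log\gl,\qquad \Delta(A)=F(A)-L\,\E g=H(A)+\E\log w(A).
$$
Each vertex of $\cE$ lies in $d$ of the sets $N(v)$, so Shearer's inequality \cite{CFGS} gives
\begin{equation}\label{shearer}
F(A)\leq\frac1d\sum_{v\in\cO}F(A\cap N(v)).
\end{equation}
Apply this to $A\cap S$, for a fixed $S\subseteq\cE$, and in the $v$th term first reveal $\phi_v$. If $\phi_v=0$ then $A\cap S\cap N(v)$ is empty, and otherwise we use Gibbs' inequality. This gives
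\begin{equation}\label{kahn}
F(A\cap S)\leq\frac1d\sum_{v\in\cO}\Big(H(\phi_v)+L\,|N(v)\cap S|\,\E\phi_v\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm-mono}}

\subsubsection{The increasing range}

The main step is an exponential moment bound for $\rho(A)=g-|[A]|$.

\begin{lemma}\label{lem-moment}
For $0<\gl\leq1$ we have $\sum_{A\subseteq\cE}w(A)\exp\{p^2\rho(A)/34\}\leq4^{n/d}$.
\end{lemma}

\noindent{\em Proof}: Let $A$ be any random subset of $\cE$. Put $j_v=|A\cap N(v)|$ and $K=\sum_{v\in\cO}j_v2^{-j_v}$. We bound $\Delta(A)$ in two ways.

First, (\ref{shearer}) and Gibbs' inequality on each $N(v)$ give
$$
\Delta(A)+\frac p4\E K\leq\frac nd\log\Big(1+\E\exp\Big\{\frac{pd}{4}J2^{-J}\Big\}\Big),\qquad J\sim\Bin(d,p).
$$
The event $J\leq pd/2$ has probability at most $e^{-pd/8}$, and on it the exponential is at most $e^{pd/8}$. Off it, the exponential is at most $\exp\{J^22^{-J-1}\}\leq e^{9/16}<2$. Hence
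\begin{equation}\label{first}
\Delta(A)+\frac p4\E K\leq\frac nd\log4.
\end{equation}

For the second bound fix $S\subseteq\cE$ and put $k_u'=|N(u)\setminus N(A\cap S)|\geq k_u$. Condition on $A\cap S$. Subadditivity of entropy, and Gibbs' inequality at each $u\in\cE\setminus S$ with weights $1$ and $\gl e^{-2k_u'}$, give
$$
F(A)\leq F(A\cap S)+2\,\E\sum_{u\in A\setminus S}k_u'+\E\sum_{u\in\cE\setminus S}\log(1+\gl e^{-2k_u}).
$$
Now average over a uniform $S$, independent of $A$. The sum $\sum_{u\in A\setminus S}k_u'$ equals the sum of $j_v$ over $v\notin N(A\cap S)$, so its average is $K$. By (\ref{kahn}),
$$
F(A)\leq\frac nd\log2+\frac L2\E g+2\E K+\frac12\E\sum_{u\in\cE}\log(1+\gl e^{-2k_u}).
$$
For $1\leq k\leq d$ we have
$$
\log(1+\gl e^{-2k})\leq2Le^{-2k}\leq\frac L{2k}\leq\frac L2\Big(1-\frac kd+\frac1d\Big),
$$
so the last sum is at most $Lg-L\rho/2+Ln/(2d)$. Therefore
\begin{equation}\label{second}
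\Delta(A)-2\E K+\frac L4\E\rho\leq\frac nd\log4.
\end{equation}
Add $p/8$ times (\ref{second}) to (\ref{first}), and divide by $1+p/8\leq17/16$. We get $\Delta(A)+(p^2/34)\E\rho\leq(n/d)\log4$. The lemma follows from the case of equality in Gibbs' inequality. \qed

\medskip

We now prove (\ref{up}), which is trivial for $t=0$.

\medskip

\noindent{\bf Case 1 - $1\leq t\leq2^{-20}n$}: We count the independent $t$-sets with $|U|\leq6t$. At the cost of a factor $2$, assume that $A=I\cap\cE$ has size at most $t/2$. The rest of $I$ lies in $\cO\setminus N(A)\subseteq U$, so the count is at most $2\cdot2^{6t}(2en/t)^{t/2}$. Since $i_t(G)\geq\binom nt\geq(n/t)^t$, these sets form a proportion at most $2(2^{13}et/n)^{t/2}\leq1/2$ of the total. So $\E_t|U|>3t\geq2t+1$.

\medskip

\noindent{\bf Case 2 - $2^{-20}n<t\leq n/2$}: Take $p=t/n$. If $A=I\cap\cE$ then $U$ contains both $\cO\setminus N(A)$ and $[A]$, so $n-|U|\leq\rho(A)$. If moreover $a\leq t/2$, then $n-g\geq t/2$ and the ratio of probabilities in (\ref{binom}) is $O(1)$. The same holds with the classes exchanged, so Lemma \ref{lem-moment} gives
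$$
\sum_{I\in\cI(G),\,|I|=t}\exp\{p^2(n-|U|)/34\}=O\Big(4^{n/d}\binom nt\Big).
$$
Divide by $i_t(G)\geq\binom nt$ and apply Jensen's inequality. As $n\geq d$, we obtain $\E_t|U|\geq n-O(n/d)$, and (\ref{up}) follows from (\ref{free}).

\subsubsection{The decreasing range}

The argument here is a fixed-size counterpart of the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. We may assume that $d$ is large, since for bounded $d$ a large $C$ makes (\ref{down}) vacuous. Call $t$ {\em admissible} if $t>n/2$, or if $n>d^3$ and $t\geq n/2-d$.

Let $G'$ be an induced subgraph of $G$. In the next lemma $U(I)\subseteq V(G')$ and $\E_t$ refer to $G'$, so that (\ref{free}) holds for $G'$, while $N(v)$ is still the neighbourhood in $G$. Let $c_s(v)$ be the number of independent $s$-sets of $G'$ with $\{v\}\cup N(v)\subseteq U$.

\begin{lemma}\label{lem-switch}
Let $t$ be admissible, with $i_t(G')>0$. Suppose that $\theta>0$ satisfies $c_{t-j}(v)\geq\theta^jc_t(v)$ for all $v$ and all $0\leq j\leq d$. Then
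$$
\E_t|U|\leq\frac{n}{1-\frac12(1+\theta)^{-d}}.
$$
The hypothesis always holds with $\theta=1/3$.
\end{lemma}

\noindent{\em Proof}: Fix a vertex $v$, a set $S\subseteq N(v)$ of size $j\geq1$ and a vertex $u\in N(v)\setminus S$. Let $b_s=b_s(v,S,u)$ count the independent $s$-sets of $G'$ with $\{v\}\cup S\subseteq U$ and $u\notin U$. Consider pairs $J\subset I$ with $J$ counted by $b_{t-j}$ and $I$ by $b_t$.

Each $I$ is in at least $\binom{t-1}{j}$ pairs, since at most one element of $I$ is needed to keep $u$ out of $U$. In any pair, $J\cup S\subset I\cup S$ are independent sets of sizes $t$ and $t+j$. An independent $r$-set of $G$ has at least $r$ neighbours, and so at most $2(n-r)$ extensions by one vertex. Thus each $J$ is in at most $2^j\binom{n-t}{j}$ pairs. If $b_t>0$ then $j\leq n-t$, and admissibility gives $\binom{t-1}{j}\geq(2/3)^j\binom{n-t}{j}>0$. Hence $b_{t-j}\geq3^{-j}b_t$. The same count, using any $j$-subset $S$ of $N(v)$, shows that $c_{t-j}(v)\geq3^{-j}c_t(v)$.

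Let $\overline U=V(G)\setminus U$, let $e(\cdot)$ count the edges of $G$ inside a set, and put $q_v=|N(v)\cap U|$. Sums over $I$ below run over the independent $t$-sets of $G'$. If $J$ is counted by $b_{t-|S|}(v,S,u)$ and $I=J\cup S$, then $v,u\in\overline U(I)$ and $S=I\cap N(v)$. Therefore
$$
\sum_I2e(\overline U)\geq\sum_{v,S,u}b_{t-|S|}\geq\sum_{v,S,u}3^{-|S|}b_t=\sum_I\sum_{v\in U}\big((4/3)^{q_v}-1\big)(d-q_v).
$$
For $q<d$ we have $((4/3)^q-1)(d-q)\geq q$. This follows from Bernoulli's inequality if $q\leq d-3$, and from $d$ being large otherwise. By regularity,
$$
2d(|U|-n)=2e(U)-2e(\overline U)=\sum_{v\in U}q_v-2e(\overline U).
$$
On summing over $I$, the negative part absorbs all terms with $q_v<d$, leaving
$$
\sum_I(|U|-n)\leq\frac12\sum_vc_t(v).
$$
Finally, $\sum_j\binom djc_{t-j}(v)$ is at most the number of $I$ with $N(v)\subseteq U$, and for each $I$ at most $|U|$ vertices $v$ have $N(v)\subseteq U$. So $(1+\theta)^d\sum_vc_t(v)\leq\sum_I|U|$, and the lemma follows. \qed

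\medskip

With $\theta=1/3$ we get $\E_t|U|\leq n+(3/4)^dn$. If $n\leq d^3$, this is less than $2t+1$ for all $t>n/2$, and we are done. If $n>d^3$, it shows by (\ref{free}) that
$$
i_{s+1}(G')\leq(1+5d^{-2})\,i_s(G')
$$
for every induced subgraph $G'$ and every $s\geq n/2-d$. For the graph $G$ itself, $c_s(v)$ counts the independent $s$-sets of the subgraph induced by the vertices at distance more than $2$ from $v$. So for $t\geq n/2$ we may apply Lemma \ref{lem-switch} to $G$ with $\theta=(1+5d^{-2})^{-1}$. The result is $\E_t|U|\leq n+(1+O(1/d))2^{-d-1}n$, which gives (\ref{down}).

\subsection{Proof of Theorem \ref{thm-counter}}

Let $F_1$ be a $6$-cycle, and let $F_2$ be the disjoint union of a four-vertex path and a star $K_{1,3}$. Each has six edges, and
$$
P(F_1,\gl)=1+6\gl+9\gl^2+2\gl^3,\qquad P(F_2,\gl)=(1+4\gl+3\gl^2)(1+4\gl+3\gl^2+\gl^3).
$$
In both graphs a uniform set of vertices is independent with probability $9/32$. However, conditioning on independence lowers its expected size by different amounts, namely
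$$
\delta_1=3-\frac53=\frac{48}{36}\qquad\text{and}\qquad\delta_2=4-\frac54-\frac{13}9=\frac{47}{36}.
$$

Let $m=d^3$ and $r=\lfloor d/2\rfloor$. For $i\in\mathbb{Z}/m\mathbb{Z}$ take disjoint copies $B_i$ and $B_i'$ of $K_{d,d}$, with classes $X_i,Y_i$ and $X_i',Y_i'$. We call these {\em blocks}, and modify them as follows.
\begin{itemize}
\item Add a copy of $F_1$ between $X_i$ and $Y_i'$. Add a copy of $F_2$ between $Y_i$ and $X_i'$, with the centre of the star in $Y_i$.
\item Restore regularity by deleting six edges from each of $B_i$ and $B_i'$. This requires bipartite graphs with degrees $(2,2,2;\,1,2,3)$ and $(2,1,1,1,1;\,2,2,2)$, and both exist.
\item Choose a matching $\{x_{ij}y_{ij}:1\leq j\leq r\}$ on untouched vertices of $B_i$, with $x_{ij}\in X_i$. Replace each edge $x_{ij}y_{ij}$ by $x_{ij}y_{i+1,j}$.
\end{itemize}
The resulting graph $G$ is connected, $d$-regular and bipartite, with $n=2dm$.

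An independent set meeting both classes of a block has at most six vertices in that block, so there are $O(d^6)$ such traces. On the other hand, each class has at least $d/2-5$ vertices with no neighbour outside the block. By conditioning on the outside of each block in turn, we see that with probability $1-o(1)$ a uniform independent set meets exactly one class of every block.

Now choose uniformly a pair $(\sigma,I)$, where $\sigma$ selects one class from each block and $I$ is an independent subset of the selected classes. With probability $1-o(1)$, $I$ meets every block, and then it determines $\sigma$. So the law of $I$ is within $o(1)$ of uniform in total variation.

The number of sets $I$ that go with a given $\sigma$ is $2^n$ times the following factors: $9/32$ whenever $X_i,Y_i'$ are both selected or $Y_i,X_i'$ are both selected, and $(3/4)^r$ whenever $X_i,Y_{i+1}$ are both selected. Summing over the selection in $B_i'$ gives $41/32$, whatever is selected in $B_i$. Since $\sum_{k\geq1}\binom m{2k}(3/4)^{rk}=o(1)$, the events ``all the $X_i$ are selected'' and ``all the $Y_i$ are selected'' each have probability $1/2-o(1)$.

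Given either event, $|I|$ is a sum of $m$ independent variables bounded by $2d$, so its variance is $O(md^2)=o(m^2)$. The two conditional means are
$$
\frac n2-\frac9{41}\delta_1m=\frac n2-\frac{48}{328}\cdot\frac nd\qquad\text{and}\qquad\frac n2-\frac9{41}\delta_2m=\frac n2-\frac{47}{328}\cdot\frac nd.
$$
So the size of a uniform independent set lies in each of two intervals of length $o(m)$ with probability $1/2-o(1)$, and these intervals are $\Theta(m)$ apart. Each contains a value of probability at least $1/m$, while some value between them has probability $o(1/m)$. As $47/328>1/8$, this proves the theorem.

\section{Proofs of Theorems \ref{thm-sharp}, \ref{thm-all} and \ref{thm-uni}}\label{sec-cube}

From now on $G=Q_d$, $n=2^{d-1}$ and $d$ is large. We keep the notation of Section \ref{sec-prelim}.

\subsection{Preliminaries}\label{sec-poly}

We use the polymer model of \cite{JP}. A {\em polymer} is a non-empty $A\subseteq\cE$ such that $A\cup N(A)$ is connected and $|[A]|\leq n/2$. Two polymers are {\em compatible} if their neighbourhoods are disjoint. Let $\Omega$ be the family of unions of pairwise compatible polymers, including the empty union. Put $\Xi=\sum_{A\in\Omega}w(A)$, and let $\nu$ be the probability measure $w/\Xi$ on $\Omega$. Note that $w$ is multiplicative over compatible polymers.

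A {\em cluster} is a tuple $\Gamma=(A_1,\dots,A_k)$ of polymers whose incompatibility graph is connected. Its weight is $w(\Gamma)=\frac1{k!}\sum_E(-1)^{|E|}\prod_iw(A_i)$, where $E$ runs over the connected spanning edge sets of that graph. Other functions of polymers, such as $a$ and $g$, are extended to clusters additively. We set $W_j(\gl)=\sum_{a(\Gamma)=j}w(\Gamma)$.

Throughout this subsection
\begin{equation}\label{range}
C_0(\log d)/d\leq\gl\leq2,
\end{equation}
where $C_0$ is a large constant. In particular $L\geq\gl/2$. We measure a set $A\subseteq\cE$ by its {\em roughness}
$$
R=R(A)=\frac1{d^2}\sum_{u\in\cE}k_u(d-k_u)\leq g.
$$
Up to normalization and a bounded factor this is the quantity used by Hadas and Peled \cite{HP}, and the next lemma is a version of their sparse exposure argument. The new step is to localize it to a single polymer, in Lemma \ref{lem-container}.

\begin{lemma}\label{lem-expose}
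Every random $A\subseteq\cE$ satisfies $\Delta(A)\leq\frac2d\sum_{v\in\cO}H(\phi_v)-\frac L2\E R$.
\end{lemma}

\noindent{\em Proof}: Let $T$ contain each vertex of $\cO$ independently with probability $1/d$, independently of $A$. Revealing $(\phi_v)_{v\in T}$ costs on average at most $\frac1d\sum_vH(\phi_v)$ in entropy, and determines the set $S=\cE\setminus N(T\setminus N(A))\supseteq A$. Applying (\ref{kahn}) conditionally, we get
$$
F(A)\leq\frac2d\sum_vH(\phi_v)+L\,\E\sum_{u\in S}(1-k_u/d).
$$
Given $A$, we have $u\notin S$ with probability $1-(1-1/d)^{k_u}\geq k_u/(2d)$. So the last expectation is at most $\E g-\E R/2$. \qed

\begin{lemma}\label{lem-iso}
Every polymer satisfies $R\geq g/(8d)$ and $R\geq\min\{g/4,d^2/8\}$. In particular $R\geq d/4$ and $R\geq d\min\{a,d\}/20$.
\end{lemma}

\noindent{\em Proof}: Let $M=N(A)\cup\{u\in\cE:k_u<d/2\}$, so that $g\leq|M|\leq3g$. Its edge boundary has size $|\partial M|=\sum_u\min\{k_u,d-k_u\}\leq2dR$. The edge-isoperimetric inequality \cite{Hart} says that $|\partial M|\geq|M|\log_2(2n/|M|)$. For $g\leq d^3$ this gives $R\geq g/4$.

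The same inequality gives $|\partial M|\geq\min\{|M|,2n-|M|\}$, which is at least $g/4$ if $|M|\leq7n/4$. If $|M|>7n/4$, then at least $n/4$ vertices of $M\cap\cE$ lie outside $[A]$, and again $|\partial M|\geq n/4\geq g/4$. So $R\geq g/(8d)$ always, and the second bound follows too.

For the last two bounds, note that two vertices have at most two common neighbours. So any $k$ vertices of $A$ have at least $kd-k(k-1)$ neighbours, and we take $k=1$ or $k=\min\{a,\lfloor d/2\rfloor\}$. \qed

\begin{lemma}\label{lem-container}
For every $v_0\in\cO$ and every integer $r$, the polymers $A$ with $v_0\in N(A)$ and $\lceil R(A)\rceil=r$ have total weight at most $e^{-Lr/3}$.
\end{lemma}

\noindent{\em Proof}: We may assume that $r\geq d/4$. For each such $A$ fix a maximal set $A_0\subseteq A$ with pairwise distances greater than $4$. The spheres of radius $2$ about the points of $A_0$ are disjoint, and consist of vertices with $k_u<d$. By Lemma \ref{lem-iso} there are at most $|[A]|+2dR\leq10dr$ such vertices, so $|A_0|\leq40r/d$.

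Every vertex of $A$ is within distance $4$ of $A_0$. Hence $A_0\cup\{v_0\}$ is connected in the graph that joins vertices at distance at most $10$. A graph of maximum degree $D$ has at most $(eD)^{k-1}$ connected $k$-sets through a given vertex, so there are $\exp\{O(r(\log d)/d)\}$ possibilities for $A_0$.

Fix $A_0$, and choose $A$ from the corresponding polymers with probability proportional to $w$. The total weight of these polymers is then $e^{\Delta(A)}$. Let $\Lambda$ be the set of vertices of $\cO$ within distance $5$ of $A_0$. Then $|\Lambda|\leq40rd^4$, and $\phi_v=0$ for $v\notin\Lambda$.

Let $T$ contain each vertex of $\cO$ independently with probability $d^{-5}$, independently of $A$, and put $\Phi=(\phi_v)_{v\in T}$. Entropies below are computed for fixed $T$ and then averaged over $T$. Thus $H(\Phi)\leq40r/d$. We claim that $\Phi$ nearly determines $N(A)$.

For $v\in\Lambda$, guess that $\phi_v=\phi_{v'}$, where $v'$ is a uniform element of $T$ at distance $6$ from $v$. Such an element exists with probability $1-e^{-\Omega(d)}$, and given that it does, $v'$ is uniform on the sphere of radius $6$ about $v$. Each pair of vertices at distance $2$ has exactly two common neighbours, so exactly $d^2R$ ordered pairs in $\cO$ at distance $2$ disagree under $\phi$. Hence, for a uniform vector $\xi$ of weight $2$,
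$$
\sum_{v\in\cO}\Pr(\phi_v\neq\phi_{v+\xi})\leq d^2r\Big/\binom d2\leq3r.
$$
A uniform vector of weight $6$ is a sum of three vectors, each uniform of weight $2$. By the triangle inequality, the probabilities $e_v$ of a wrong guess satisfy $\sum_{v\in\Lambda}e_v\leq9r+|\Lambda|e^{-\Omega(d)}\leq10r$. Fano's inequality and the bound $h(x)\leq5x\log d+d^{-5}$ now give
$$
\sum_{v\in\cO}H(\phi_v\mid\Phi)\leq\sum_{v\in\Lambda}h(e_v)=O(r\log d).
$$
Applying Lemma \ref{lem-expose} conditionally on $\Phi$, we conclude that
$$
\Delta(A)\leq H(\Phi)+\frac2d\sum_vH(\phi_v\mid\Phi)-\frac L2(r-1)\leq O\Big(\frac{r\log d}{d}\Big)-\frac L2(r-1).
$$
The implied constants are absolute. Summing over $A_0$ proves the lemma, provided that $C_0$ is large enough. \qed

\medskip

Put $\gamma(A)=LR(A)/12$. By Lemma \ref{lem-iso}, every polymer has $\gamma\geq Lg/(96d)\geq g/d^2$.

\begin{lemma}\label{lem-sums}
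With sums running over polymers, and for every $v\in\cO$,
$$
\sum_{A:\,v\in N(A)}w(A)e^{3\gamma(A)}\leq d^{-20}\qquad\text{and}\qquad\sum_{A:\,|A|\geq2}w(A)e^{\gamma(A)}\leq ne^{-3Ld/2}.
$$
\end{lemma}

\noindent{\em Proof}: By Lemma \ref{lem-container} the first sum is at most $\sum_{r\geq d/4}e^{-Lr/12}\leq d^{-20}$. In the second, polymers with $a>64$ have $g\geq32d$ and so $R\geq8d$. They contribute at most $n\sum_{r\geq8d}e^{-Lr/4}=O(nde^{-2Ld})$. For $2\leq a\leq64$ there are at most $n(ed^2)^a$ polymers of size $a$. Each has $R\leq g$ and $g\geq ad-a^2$, and so $we^\gamma\leq2^ae^{-0.9Lda}$. The bound follows from (\ref{range}). \qed

\medskip

The theorem of Koteck\'y and Preiss \cite{KP} reads as follows. Suppose that $\alpha,\beta\geq0$ are functions on polymers such that, for every polymer $A$, the sum of $|w|e^{\alpha+\beta}$ over polymers incompatible with $A$ is at most $\alpha(A)$. Then $\log\Xi=\sum_\Gamma w(\Gamma)$, and the sum of $|w(\Gamma)|e^{\beta(\Gamma)}$ over clusters containing a polymer incompatible with $A$ is at most $\alpha(A)$.

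By Lemma \ref{lem-sums} we may take $\alpha=d^{-20}g$ and $\beta=2\gamma$. Summing the conclusion over one-vertex polymers $A$ gives
\begin{equation}\label{cluster}
\sum_\Gamma|w(\Gamma)|e^{2\gamma(\Gamma)}\leq nd^{-19}.
\end{equation}
If $y$ is a linear combination of $a$ and $g$, the expansion still converges for the weights $we^{\theta y}$ when $\theta$ is near $0$. Differentiating in $\theta$ shows that the $k$th cumulant of $y$ under $\nu$ is
\begin{equation}\label{cumulant}
\kappa_k(y)=\sum_\Gamma w(\Gamma)y(\Gamma)^k.
\end{equation}
Lemma \ref{lem-sums} also gives $\sum_{A\in\Omega}w(A)e^{g/d^2}\leq\exp\{nd^{-20}\}$, and so
\begin{equation}\label{tail}
\nu(g\geq n/d^2)\leq\exp\{-nd^{-4}+nd^{-20}\}.
\end{equation}

Finally we relate the polymer model to $i_t(Q_d)$. Let $\cJ$ be the family of independent sets $I$ with $I\cap\cE\in\Omega$. The number of these with $t$ elements is $j_t=\sum_{A\in\Omega}\binom{n-g}{t-a}$. Let $\mu$ be the probability measure on $\cJ$ proportional to $\gl^{|I|}$. Its normalizing constant is $(1+\gl)^n\Xi$, and a sample from it consists of a set $A$ drawn from $\nu$ together with a $p$-random subset of $\cO\setminus N(A)$.

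Define $\cJ'$ in the same way with the classes exchanged. For independent $I$ no edge joins $[I\cap\cE]$ to $[I\cap\cO]$. As $Q_d$ has a perfect matching, one of these sets has size at most $n/2$, so $\cJ\cup\cJ'=\cI(Q_d)$. By symmetry, (\ref{tail}) and Chernoff's bound,
$$
\mu(\cJ\cap\cJ')\leq2\mu(|I\cap\cO|\leq|I\cap\cE|)\leq e^{-n/d^5}.
$$
Hence for every $t$,
\begin{equation}\label{double}
0\leq2j_t-i_t(Q_d)\leq\gl^{-t}(1+\gl)^n\,\Xi\,e^{-n/d^5}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-sharp}}

Given (\ref{cluster}), we can follow the local limit argument of \cite{JPP}. Under $\mu$ the conditional mean of $|I|$ given $A$ is $pn+y$, where $y=a-pg$. Since $|y|\leq g\leq d^2\gamma$ on clusters, (\ref{cluster}) and (\ref{cumulant}) show that $y$ has mean and variance $O(nd^{-15})$. Its mean is $\gl\sum_jW_j'(\gl)$. By continuity there is a $\gl$ with $p=t/n+O(d^{-15})$ for which $|I|$ has mean exactly $t$, and this $\gl$ satisfies (\ref{range}) if $C$ is large.

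By Chebyshev's inequality, the conditional mean is $t+o(\sqrt{np})$ and $g=o(n)$ with probability $1-o(1)$. For such $A$ the local limit theorem for the binomial distribution gives
$$
\Pr(\Bin(n-g,p)=t-a)\sim(2\pi t(1-t/n))^{-1/2}.
$$
The left side is $O(t^{-1/2})$ whenever $g\leq n/2$, and larger $g$ is negligible by (\ref{tail}). So $\mu(|I|=t)\sim(2\pi t(1-t/n))^{-1/2}$. With (\ref{double}) this gives the stated formula with $\log\Xi=\sum_{j\geq1}W_j(\gl)$ in the exponent.

It remains to truncate the series. We have $120/L\leq\min\{d,Cn/t\}$. By Lemma \ref{lem-iso}, a cluster with $a(\Gamma)\geq120/L$ has $R(\Gamma)\geq6d/L$, that is, $2\gamma(\Gamma)\geq d$. By (\ref{cluster}) these clusters have total absolute weight at most $ne^{-d}=o(1)$.

\subsection{Proof of Theorem \ref{thm-all}}

By passing to subsequences we may assume that $\tau$ tends to a limit $\tau_0\in[0,\infty]$. If $\tau_0=0$ then $td=o(n)$. The bounds $(2n-t(d+1))^t\leq t!\,i_t(Q_d)\leq(2n)^t$ then give $i_t(Q_d)=(2+o(1))^t\binom nt$, which suffices since $\psi(0)=\log2$.

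If $0<\tau_0<\infty$ then $t\sim\tau_0n/d$. In this case let $s\in(0,1)$ attain the maximum that defines $\psi(\tau_0)$, and note that $\psi$ is positive and continuous.

If $\tau_0=\infty$ then $\psi(\tau)\sim e^{-\tau}$. To see this, note that on $[0,1/2]$ the function $h(x)-\tau x(1-x)$ is positive only for $x\leq e^{1-\tau/2}$, and there it equals $x(\log(e/x)-\tau+o(1))$. In this case we also have $t\geq n/d$, so $te^{-\tau}\geq(4/3)^{d-1}/d$, and factors $e^{O(d)}$ in $i_t(Q_d)$ are negligible.

\subsubsection{Lower bounds on $i_t(Q_d)$}

Suppose that $0<\tau_0<\infty$, and let $A$ be a uniform subset of $\cE$ of size $k=\lfloor st\rfloor$. The mean of $n-g$ is $(e^{-\tau_0s}+o(1))n$. Binomial coefficients are convex in their upper argument, so
$$
i_t(Q_d)\geq\binom nk\binom{\lfloor\E(n-g)\rfloor}{t-k}=\binom nt\exp\big\{t\big(h(s)-\tau_0s(1-s)+o(1)\big)\big\}.
$$
If $\tau_0=\infty$, take $k=\lceil te^{-\tau}\rceil$. Then
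$$
i_t(Q_d)\geq\binom nk\binom{n-dk}{t-k}\geq\binom nt\binom nk\left(\frac{t-k}{n}\Big(1-\frac{t}{n-dk}\Big)^{d-1}\right)^k.
$$
Since $d^2tk/n^2=O(\tau^2e^{-\tau})=o(1)$, the expression in the large parentheses is $(1+o(1))k/n$. So $i_t(Q_d)\geq\binom nte^{(1+o(1))k}$, as required.

\subsubsection{Upper bounds on $i_t(Q_d)$}

Below the range (\ref{range}) we use a mean-field bound. It rests on the fact that $Q_d$ has few large eigenvalues, an idea familiar from \cite{CD,BM}. Some care is needed here because the error must be small compared with $te^{-\tau}$. Put
$$
m_\ell(x)=x-x\log x+e^{-\ell x},\qquad M(\ell)=\max_{x\geq0}m_\ell(x).
$$

\begin{lemma}\label{lem-mf}
Let $\ell=dL\leq(\log d)^2$ and $\eta=d^{-1/3}$. Then
$$
\log P(Q_d,\gl)\leq nL\,M((1-\eta)\ell)+n\exp\{-d^{1/3}\}.
$$
\end{lemma}

\noindent{\em Proof}: Choose $A_0\subseteq\cE$ with probability proportional to $w(A_0)$. Given $A_0,\dots,A_{j-1}$, let $U_j$ consist of the vertices of the opposite class that have no neighbour in $A_{j-1}$, and let $A_j$ be a $p$-random subset of $U_j$. This is alternate resampling of the two classes in the hard-core model, so each $A_j$ has law proportional to $w$ on its class. Hence for every $j$,
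\begin{equation}\label{logP}
\log P(Q_d,\gl)=F(A_j)+L\,\E|U_{j+1}|.
\end{equation}

Let $f_j$ be the indicator vector of $U_j$, and let $T$ now denote the operator that averages over neighbours. Its eigenvalues are $1-2i/d$, with multiplicities $\binom di$. Let $\Pi$ be the orthogonal projection onto the eigenspaces whose eigenvalues exceed $d^{-1/4}$ in absolute value. By Hoeffding's inequality $\Pi$ has rank $q\leq4ne^{-\sqrt d/2}$. Partition the ball of radius $\sqrt n$ in its range into at most $(5\sqrt n)^q$ cells of diameter at most $1$. Let $\cF_j$ record the cells containing $\Pi f_1,\dots,\Pi f_j$, and put
$$
V_j=\E\,\|f_j-\E(f_j\mid\cF_j)\|_2^2.
$$
As $V_1\leq n$, there is a $j\leq d$ with $V_j\leq2V_{j+1}+1$. Fix it, and note that $H(\cF_j)\leq dq\log(5\sqrt n)$.

Let $x=\E(f_j\mid\cF_j)$. Below, $u$ runs over the class of $A_j$ and $v$ over the other class. Put
$$
z_v=e^{-\ell Tx(v)},\qquad y_v=\Pr(v\in U_{j+1}\mid\cF_j)=\E\big(e^{-\ell Tf_j(v)}\mid\cF_j\big).
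$$
By Taylor's theorem, $0\leq y_v-z_v\leq\frac12\ell^2\,\mathrm{Var}(Tf_j(v)\mid\cF_j)$. Since $\|\Pi(f_j-x)\|_2\leq1$, it follows that
$$
\delta:=\E\sum_v(y_v-z_v)\leq\tfrac12\ell^2\,\E\|T(f_j-x)\|_2^2\leq\tfrac12\ell^2(1+d^{-1/2}V_j).
$$
On the other hand,
$$
V_{j+1}\leq\E\sum_vy_v(1-y_v)\leq\E\sum_vz_v(1-z_v)+\delta.
$$
By the choice of $j$, and since $\ell^2d^{-1/2}\leq\eta/2$, these combine to give $\delta\leq2\ell^2+\eta\,\E\sum_vz_v(1-z_v)$. Using $z+\eta z(1-z)\leq z^{1-\eta}$, and then Jensen's inequality on each neighbourhood, we obtain
\begin{equation}\label{energy}
\E|U_{j+1}|\leq2\ell^2+\E\sum_vz_v^{1-\eta}\leq2\ell^2+\E\sum_ue^{-(1-\eta)\ell x_u}.
\end{equation}

Next, $\Pr(u\in A_j\mid\cF_j)=px_u$, so
\begin{equation}\label{entropy}
F(A_j)-H(\cF_j)\leq\E\sum_u\big(h(px_u)+px_u\log\gl\big)\leq L\,\E\sum_u(x_u-x_u\log x_u).
\end{equation}
For the last step let $\zeta(x)=L(x-x\log x)-h(px)-px\log\gl$. Then $\zeta(0)=\zeta(1)=\zeta'(1)=0$, and $x\zeta''(x)=p/(1-px)-L$ changes sign once on $[0,1]$, from negative to positive. So $\zeta\geq0$ there. Substituting (\ref{energy}) and (\ref{entropy}) into (\ref{logP}) proves the lemma. \qed

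\medskip

\noindent{\bf Case 1 - $t\geq C_0n(\log d)/d$}: Take $p=t/n$. By (\ref{binom}) and (\ref{double}), $i_t(Q_d)=O\big(\sqrt n\binom nt\Xi\big)$. Now $\log\Xi$ is at most the total weight of all polymers, which by Lemma \ref{lem-sums} is at most $n\gl e^{-Ld}+ne^{-3Ld/2}=(1+o(1))te^{-\tau}$.

\medskip

\noindent{\bf Case 2 - $\tau_0=\infty$ and $t<C_0n(\log d)/d$}: We first show that $M(\ell)=1+(1+o(1))e^{-\ell}$ as $\ell\to\infty$. The maximum is at least $1$ and is attained at a critical point $x$. With $y=e^{-\ell x}$ we have $x=e^{-\ell y}$ and $M(\ell)=x+y+\ell xy$, and by symmetry we may assume that $x\leq y$. Since $\ell xy=\ell ye^{-\ell y}\leq1/e$, we must have $y\geq1/4$. Hence $x\leq e^{-\ell/4}$ and $y=1-\ell x+O(\ell^2x^2)$. It follows that $x\sim e^{-\ell}$ and $M(\ell)=1+x+O(\ell^2x^2)$, as claimed.

Now take $p=t/n$. Then $\ell=dL=\tau+o(1)=O(\log d)$, $nL\sim t$ and $te^{-\tau}\geq nd^{-O(1)}$. Lemma \ref{lem-mf} gives $\log P(Q_d,\gl)\leq nL+(1+o(1))te^{-\tau}$. We finish by using $i_t(Q_d)\leq\gl^{-t}P(Q_d,\gl)$ and $\gl^{-t}(1+\gl)^n=O\big(\sqrt n\binom nt\big)$.

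\medskip

\noindent{\bf Case 3 - $0<\tau_0<\infty$}: The maximizer $s$ satisfies $\log((1-s)/s)=\tau_0(1-2s)$, so we may define
$$
\ell=\tau_0se^{\tau_0(1-s)}=\tau_0(1-s)e^{\tau_0s}.
$$
Then $x_1=\tau_0s/\ell$ and $x_2=\tau_0(1-s)/\ell$ are critical points of $m_\ell$, and at both of them $\ell m_\ell=\tau_0+\tau_0^2s(1-s)$.

We claim that they are global maxima. Note that $xm_\ell''(x)=\ell^2xe^{-\ell x}-1$. If $\tau_0\leq2$ then $s=1/2$ and $\ell\leq e$, so $m_\ell$ is concave. If $\tau_0>2$ then $s\neq1/2$, and Rolle's theorem gives a third critical point between $x_1$ and $x_2$. Then $m_\ell''$ has exactly two zeros and sign pattern $-,+,-$. So there are no further critical points and the middle one is a local minimum, which proves the claim.

Apply Lemma \ref{lem-mf} with $L=\ell/d$. It gives
$$
\log i_t(Q_d)\leq\log P(Q_d,\gl)-t\log\gl\leq t\big(1+\tau_0s(1-s)-\log(\ell/d)+o(1)\big).
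$$
Averaging the two expressions for $\log\ell$ with weights $s$ and $1-s$ shows that $\log(\ell/\tau_0)=2\tau_0s(1-s)-h(s)$. Since $\log\binom nt=t(\log(ed/\tau_0)+o(1))$, we conclude that $\log i_t(Q_d)\leq\log\binom nt+t(\psi(\tau_0)+o(1))$.

\subsection{Proof of Theorem \ref{thm-uni}}

Write $s=n-2t$. We must show that $i_{t+1}(Q_d)-i_t(Q_d)$ is positive if $s>d/2$ and negative if $s\leq d/2$. By Theorem \ref{thm-mono} we may assume that $s=O(n/d)$.

If $\gl=1+O(1/d)$, then the one-vertex polymers have total weight $O(1)$, and every polymer has $\gamma\geq g/(150d)$. So Lemma \ref{lem-sums} gives
\begin{equation}\label{expmom}
\sum_{A\in\Omega}w(A)e^{g/(150d)}=O(1).
\end{equation}
By (\ref{binom}), the sets with $g>d^3$ therefore contribute $O\big(n^{-3}\binom nt\big)$ to each of $j_t$ and $j_{t+1}$. Put $y=g-2a$, so that $|y|\leq g$. Using (\ref{double}), we find that
\begin{equation}\label{diff}
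\frac{(t+1)\big(i_{t+1}(Q_d)-i_t(Q_d)\big)}{2\binom nt}=\sum_{A\in\Omega,\ g\leq d^3}\frac{\binom{n-g}{t-a}}{\binom nt}\cdot\frac{t+1}{t+1-a}\,(s-1-y)+O(n^{-2}).
\end{equation}

\medskip

\noindent{\bf Case 1 - $|s|\geq d^2$}: With $p=t/n$, the summand in (\ref{diff}) is $(1+o(1))w(A)(s-1-y)$, uniformly in $A$. The weights sum to at least $1$, and $\sum w(A)(1+|y|)=O(d)$ by (\ref{expmom}). So (\ref{diff}) has the sign of $s$.

\medskip

\noindent{\bf Case 2 - $|s|<d^2$}: Take $\gl=1$, so that $w(A)=2^{-g}$, and let $\E$ denote expectation under $\nu$. By (\ref{expmom}), $\E g^k=O(d^k)$ for each fixed $k$. For $g\leq d^3$, Stirling's formula gives
$$
\binom{n-g}{t-a}\frac{t+1}{t+1-a}=2^{n-g}\sqrt{\frac2{\pi n}}\left(1-\frac{(y-s)^2}{2n}+O\Big(\frac{g+1}n\Big)\right).
$$
Substitute this into (\ref{diff}), and restore the terms with $g>d^3$ using (\ref{expmom}). We see that (\ref{diff}) has the sign of
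\begin{equation}\label{sign}
s-1-\E y+\frac1{2n}\E\big[(y+1-s)(y-s)^2\big]+O\Big(\frac{d(d+|s|)}n\Big).
\end{equation}

We evaluate this by (\ref{cumulant}). The clusters with $a(\Gamma)\leq2$ are as follows.
\begin{itemize}
\item There are $n$ single vertices, each with weight $1/(2n)$ and $y=d-2$.
\item There are $\frac n2\binom d2$ two-vertex polymers, each with weight $1/n^2$ and $y=2d-6$.
\item There are $n\big(\binom d2+1\big)$ ordered pairs of incompatible single vertices, each with weight $-1/(8n^2)$ and $y=2d-4$.
\end{itemize}
For the others we use $|y(\Gamma)|\leq d\,a(\Gamma)$ and the following estimate from \cite[Section 2]{JPP}: at $\gl=1$, for fixed $k$, $\sum_{a(\Gamma)\geq3}|w(\Gamma)|a(\Gamma)^k=O(d^4/n^2)$. It follows that
$$
\E y=\frac d2-1+\Big(\frac38+o(1)\Big)\frac{d^3}n,\qquad\E(y-\E y)^3=\Big(\frac12+o(1)\Big)d^3.
$$
Thus (\ref{sign}) equals $s-d/2+o(1)$, which has the required sign unless $s=d/2$. If $s=d/2$ then $s=\E y+O(1)$, and (\ref{sign}) equals
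$$
\Big(-\frac38+\frac14+o(1)\Big)\frac{d^3}n<0.
$$
So the sequence rises at $t$ exactly when $t<n/2-d/4$, and falls otherwise. Its mode is therefore $\lceil n/2-d/4\rceil=2^{d-2}-\lfloor d/4\rfloor$.

\end{document}
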